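\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand{\cat}[1]{\textup{\textsc{#1}}}
\DeclareMathOperator{\Rep}{Rep}

\title{Categorical smallness from small idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Chirvasitu's theorem that the metric space of representations of a compact group, or of a finite-dimensional semisimple algebra, in a Banach algebra commutes with filtered colimits, and of its $C^*$ analogue.

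  The proof rests on one identity: the normalized multiplicative defect of a convolution idempotent is itself an idempotent kernel, and so vanishes once its norm is less than $1$. A single closed formula then produces the required representations, unitary ones included. No stability, selection or conjugacy theorem is used.
\end{abstract}

\section*{Introduction}

The title uses the word ``small'' in two senses.
\begin{itemize}
\item An object $c$ of a category is small, or {\it finitely presentable} \cite[Definition 1.1]{ar}, when $\hom(c,-)$ preserves filtered colimits. If the hom sets are complete metric spaces, as they are here, this asks that maps from $c$ to a colimit be approximable by maps to its terms, and that distances pass to the limit.
\item An idempotent $q$ of a normed algebra is small when $\|q\|<1$. It is then zero, because $\|q\|\le\|q\|^2$.
\end{itemize}
Our aim is to obtain the first kind of smallness from the second. The result is \cite[Theorem A]{chi}, proved below as Theorems \ref{th:gp} and \ref{th:alg}. The notation is recalled in Section \ref{se:prel}. As in \cite{chi}, semisimple algebras are finite-dimensional.

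\begin{theoremN}[Chirvasitu]\label{thn:main}
  The following functors preserve filtered colimits.
  \begin{enumerate}[(1)]
  \item For every compact group $\bG$, the functors of representations and of unitary representations,
    \[
      \cat{BAlg}_{1,\le 1}\xrightarrow{\ \Rep(\bG,-)\ }\cat{CMet}
      \qquad\text{and}\qquad
      \cC^*_1\xrightarrow{\ \Rep^*(\bG,-)\ }\cat{CMet}.
    \]
  \item For every semisimple unital Banach algebra $B$, respectively every finite-dimensional $C^*$-algebra $B$, the functors
    \[
      \cat{BAlg}_{1,\le 1}\xrightarrow{\ \cat{BAlg}_1(B,-)\ }\cat{CMet}
      \qquad\text{and}\qquad
      \cC^*_1\xrightarrow{\ \cC^*_1(B,-)\ }\cat{CMet}.
    \]
  \end{enumerate}
\end{theoremN}

The argument for a representation $\varphi:\bG\to\varinjlim_i A_i$ has three steps.
\begin{enumerate}[(a)]
\item A partition of unity approximates $\varphi$ by a continuous map into some $A_i$.
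\item Since $\varphi$ is idempotent under convolution, the binomial series turns that map into a convolution idempotent $p$, with values in a later $A_j$.
\item The kernel $p(st)-p(s)p(e)^{-1}p(t)$ is idempotent and eventually small, hence eventually zero. This says that $p(e)^{-1/2}\,p(-)\,p(e)^{-1/2}$ is a representation.
\end{enumerate}
Part (2) follows from part (1) by making one more small idempotent vanish.

The proof in \cite{chi} uses Michael's selection theorem for (a). It then invokes the stability theorem of de la Harpe and Karoubi \cite[Proposition 4]{hk}, that almost multiplicative maps lie near representations, and reruns the proof of that theorem in the unitary case. For algebras it uses either the conjugacy of nearby representations or Johnson's stability theorem \cite[Theorem 3.1]{joh}. Most of the work thus lies in the stability results. These are usually proved by repeated averaging, with a quadratic estimate on the defect and control of the norms along the iteration \cite{gkr,kaz,joh,phi,tre}. For unitary representations in von Neumann algebras there are also proofs by dilation \cite{dot,bms}.

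The closest precursor of our argument is the original method of \cite{hk}, which combines holomorphic functional calculus with a regular representation on a Banach module (see the comparison in \cite[Introduction]{tre}). The idea of correcting by functional calculus is theirs, and the formula used in (b) is the standard one from $K$-theory. Rudin and Schneider \cite{rs} and Kalton and Wood \cite{kw} studied when convolution idempotents with values of norm one are homomorphisms. The passage from an algebra to a group spanning it is taken from \cite{chi}.

The simplification is step (c), which is Lemma \ref{le:key}. The kernel there is a Schur complement, familiar from the theory of reproducing kernels; we know of no earlier use of it for this purpose. It replaces both the iteration and the passage through modules by a four-term expansion. It also leaves no constants to track, since the colimit transports the three strict inequalities that we need.

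\section{Preliminaries}\label{se:prel}

The scalar field $\Bbbk$ is $\bR$ or $\bC$, and is $\bC$ for $C^*$-algebras. Throughout, $\bG$ is a compact Hausdorff group with identity $e$ and Haar probability measure $dr$.

\begin{notation}
  \begin{enumerate}[(1),wide=0pt]
  \item $\cat{CMet}$ consists of complete metric spaces and $1$-Lipschitz maps, $\cat{BAlg}_{1,\le1}$ of unital Banach algebras and contractive unital homomorphisms, and $\cC^*_1$ of unital $C^*$-algebras and unital $*$-homomorphisms.
  \item $C(K,E)$ is the space of continuous maps from a compact space $K$ to a Banach space $E$, with the supremum norm. Morphisms act on such maps by composition.
  \item $\Rep(\bG,A)\subseteq C(\bG,A)$ is defined by $\varphi(e)=1$ and $\varphi(st)=\varphi(s)\varphi(t)$. The subspace $\Rep^*(\bG,A)$ is defined by the further condition $\varphi(s)^*=\varphi(s^{-1})$.
  \item $\cat{BAlg}_1(B,A)$ is the set of all bounded unital homomorphisms. Both it and $\cC^*_1(B,A)$ are metrized by the operator norm.
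  \end{enumerate}
  The spaces in (3) and (4) are closed subsets of Banach spaces, hence complete.
\end{notation}

A functor preserves filtered colimits if it preserves those indexed by directed posets \cite[Theorem 1.5 and its Corollary]{ar}, so we consider only these. Write $\iota_{ji}:X_i\to X_j$ for the connecting maps and $\iota_i:X_i\to X$ for a cocone. In each of our three categories, the colimit is the separated completion of the set-theoretic direct limit under the limiting pseudometric. The cocone is therefore a colimit exactly when
\begin{enumerate}
\item[(D)] $\bigcup_i\iota_i(X_i)$ is dense in $X$, and
\item[(N)] for $x,y\in X_i$, the non-increasing net $d(\iota_{ji}x,\iota_{ji}y)$, $j\ge i$, converges to $d(\iota_ix,\iota_iy)$.
\end{enumerate}
For normed spaces, (N) says that $\|\iota_ix\|<c$ implies $\|\iota_{ji}x\|<c$ for all large $j$.

For $x$ in a unital Banach algebra with $\|1-x\|<1$, put
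\[
  x^{-1/2}:=\sum_{n\ge0}\binom{-1/2}{n}(x-1)^n .
\]
This element is continuous in $x$, commutes with whatever commutes with $x$, and has square $x^{-1}$. Contractive unital homomorphisms respect the construction, and $1^{-1/2}=1$. The coefficients are real, so $x^{-1/2}$ is self-adjoint if $x$ is, for any isometric involution.

Finally, for a Banach algebra $A$, the convolution $(f\star g)(s):=\int f(r)g(r^{-1}s)\,dr$ makes $C(\bG,A)$ a Banach algebra in the supremum norm. We adjoin a unit $\delta$, with $\|\lambda\delta+f\|=|\lambda|+\|f\|$. Invariance of the measure gives
\begin{equation}\label{eq:conv}
  (f\star g)(st)=\int f(sr)\,g(r^{-1}t)\,dr .
\end{equation}
If $A$ is a $C^*$-algebra, $f^*(s):=f(s^{-1})^*$ and $\delta^*:=\delta$ define an isometric involution of this algebra. Every representation satisfies $\varphi\star\varphi=\varphi$, the integrand being constant, and it is unitary exactly when $\varphi^*=\varphi$.

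\section{Smallness via idempotents: compact groups and semisimple algebras}\label{se:main}

We begin with continuous maps. The statement is \cite[Theorem 2.3]{chi}; two finite subcovers prove it.

\begin{lemma}\label{le:cont}
  Let $K$ be compact Hausdorff. If a cocone $\iota_i:E_i\to E$ of Banach spaces and linear contractions satisfies \textup{(D)} and \textup{(N)}, then so does $C(K,E_i)\to C(K,E)$.
\end{lemma}
\begin{proof}
  For (N), let $f\in C(K,E_i)$ and $\|\iota_if\|<c$. The open sets $\{x:\|\iota_{ji}f(x)\|<c\}$ increase with $j$ and cover $K$, so one of them is $K$.

  For (D), let $f\in C(K,E)$ and $\varepsilon>0$. The open sets $\{x:\|f(x)-\iota_ia\|<\varepsilon\}$, over all $i$ and all $a\in E_i$, cover $K$. Take a finite subcover. By directedness we may assume that its elements $a_1,\dots,a_n$ lie in one $E_i$. If $(\theta_m)$ is a subordinate partition of unity, then $\iota_i\sum_m\theta_ma_m$ is within $\varepsilon$ of $f$.
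\end{proof}

The next lemma is where exact multiplicativity comes from.

\begin{lemma}\label{le:key}
  Let $A$ be a unital Banach algebra, and let $p\in C(\bG,A)$ satisfy $p\star p=p$, with $p(e)$ invertible. Define $\Delta_p\in C(\bG\times\bG,A)$ by
  \[
    \Delta_p(s,t):=p(st)-p(s)\,p(e)^{-1}p(t).
  \]
  If $\|\Delta_p\|<1$, then $\Delta_p=0$.
\end{lemma}
\begin{proof}
  Write $v=p(e)^{-1}$. By \eqref{eq:conv}, $\int p(sr)p(r^{-1}t)\,dr=p(st)$ for all $s,t$. Applying this at $(s,t)$, $(s,e)$, $(e,t)$ and $(e,e)$ gives
  \begin{align*}
    \int\Delta_p(s,r)\,\Delta_p(r^{-1},t)\,dr
    &=\int\bigl(p(sr)-p(s)vp(r)\bigr)\bigl(p(r^{-1}t)-p(r^{-1})vp(t)\bigr)\,dr\\
    &=p(st)-p(s)vp(t)-p(s)vp(t)+p(s)vp(e)vp(t)\\
    &=\Delta_p(s,t).
  \end{align*}
  Hence $\|\Delta_p\|\le\|\Delta_p\|^2$.
\end{proof}

\begin{theorem}\label{th:gp}
  For a compact group $\bG$, the functors $\Rep(\bG,-):\cat{BAlg}_{1,\le1}\to\cat{CMet}$ and $\Rep^*(\bG,-):\cC^*_1\to\cat{CMet}$ preserve filtered colimits.
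\end{theorem}
\begin{proof}
  Let $A=\varinjlim_iA_i$. Condition (N) for the representation spaces is inherited from Lemma \ref{le:cont} with $K=\bG$, so only (D) needs proof.

  \begin{enumerate}[(I),wide=0pt]
  \item {\bf A formula for a representation.} For a continuous map $f$ from $\bG$ to any unital Banach algebra, set
    \begin{equation}\label{eq:formula}
      h:=2f-\delta,\qquad
      p:=\tfrac12\bigl(\delta+h\star(h\star h)^{-1/2}\bigr),\qquad
      u:=p(e)^{-1/2},\qquad
      \rho_f(s):=u\,p(s)\,u .
    \end{equation}
    Call $f$ {\it admissible} if, in turn,
    \begin{equation}\label{eq:adm}
      \|4(f-f\star f)\|<1,\qquad \|1-p(e)\|<1,\qquad \|\Delta_p\|<1 .
    \end{equation}
    Since $h\star h=\delta-4(f-f\star f)$, the first inequality makes $p$ well defined. The element $2p-\delta$ has square $\delta$, so $p\star p=p$. The coefficient of $\delta$ in $p$ is $\frac12(1-1)=0$, so $p$ is a continuous function on $\bG$. The second inequality makes $u$ and $\Delta_p$ well defined. The third gives $\Delta_p=0$ by Lemma \ref{le:key}. Therefore
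    \[
      \rho_f(e)=1\qquad\text{and}\qquad
      \rho_f(st)-\rho_f(s)\rho_f(t)=u\,\Delta_p(s,t)\,u=0,
    \]
    so $\rho_f$ is a representation for every admissible $f$. In the $C^*$ case, if $f=f^*$ then $h$, $p$, $u$ and $\rho_f$ are self-adjoint, so $\rho_f$ is unitary.

  \item {\bf Descent to some $A_j$.} Fix $\varphi\in\Rep(\bG,A)$ and $\varepsilon>0$. At $f=\varphi$ we have $h\star h=\delta$, $p=\varphi$, $u=1$ and $\rho_f=\varphi$, and the three norms in \eqref{eq:adm} are zero. By continuity, every $f$ in some ball around $\varphi$ is admissible and has $\|\rho_f-\varphi\|<\varepsilon$.

    By Lemma \ref{le:cont}, that ball contains some $f=\iota_if_i$ with $f_i\in C(\bG,A_i)$. In the unitary case replace $f_i$ by $\frac12(f_i+f_i^*)$; its image stays in the ball because $\varphi^*=\varphi$. Put $f_j:=\iota_{ji}f_i$.

    All the expressions in \eqref{eq:formula} and \eqref{eq:adm}, once defined, commute with the maps of the diagram and of the cocone. Apply (N) from Lemma \ref{le:cont} three times, with $K$ equal to $\bG$, a point, and $\bG\times\bG$. The three inequalities \eqref{eq:adm} pass, one after another, from $f$ to $f_j$ for all large $j$. For such $j$, the map $\rho_{f_j}$ is a representation in $A_j$, unitary in the unitary case, and $\iota_j\rho_{f_j}=\rho_f$ is within $\varepsilon$ of $\varphi$.\qedhere
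  \end{enumerate}
\end{proof}

For algebras, only finite groups are needed.

\begin{theorem}\label{th:alg}
  For a finite-dimensional semisimple Banach algebra $B$, the functor $\cat{BAlg}_1(B,-):\cat{BAlg}_{1,\le1}\to\cat{CMet}$ preserves filtered colimits. So does $\cC^*_1(B,-):\cC^*_1\to\cat{CMet}$ for a finite-dimensional $C^*$-algebra $B$.
\end{theorem}
\begin{proof}
  Let $A=\varinjlim_iA_i$. Condition (N) is inherited from Lemma \ref{le:cont} with $K$ the closed unit ball of $B$. We prove (D).

  The algebra $B$ is a finite product of matrix algebras over $\bR$, $\bC$ or $\bH$ \cite[(3.5) and (13.12)]{lam}. In the $C^*$ case it is $*$-isomorphic to a product of complex matrix algebras. In each factor, take the monomial matrices with non-zero entries in $\{\pm1\}$, $\{\pm1,\pm\mathbf i\}$ or $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ respectively. The product of these groups is a finite group $\bG\subseteq B^\times$, consisting of unitaries in the $C^*$ case. It spans $B$, as one sees by subtracting elements that differ in the sign of one entry. By Maschke's theorem \cite[(6.1)]{lam}, the kernel of the surjection $\Bbbk\bG\to B$ is generated by an idempotent $z$. We extend representations of $\bG$ linearly to $\Bbbk\bG$.

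  Given a morphism $\varphi:B\to A$, Theorem \ref{th:gp} supplies $\rho\in\Rep(\bG,A_i)$, unitary in the $C^*$ case, with $\iota_i\rho$ as close as we like to $\varphi|_{\bG}$. Since $\varphi|_{\bG}$ annihilates $z$, we may assume $\|\iota_i\rho(z)\|<1$. By (N), the idempotent $\iota_{ji}\rho(z)$ has norm less than $1$ for some $j$, and so is zero. Thus $\iota_{ji}\rho$ descends to a unital homomorphism $\psi:B\to A_j$. In the $C^*$ case $\psi(s^*)=\psi(s^{-1})=\psi(s)^*$ for $s\in\bG$, so $\psi$ is a $*$-homomorphism. Finally, $\bG$ contains a basis of $B$, so
  \[
    \|\iota_j\psi-\varphi\|\le C\max_{s\in\bG}\|\iota_i\rho(s)-\varphi(s)\|
  \]
  with $C$ depending only on $B$ and $\bG$. This proves (D).
\end{proof}

Theorem \ref{thn:main} is now proved.

\begin{remarks}
  \begin{enumerate}[(1),wide=0pt]
  \item The same formula gives exact lifts. If $\varphi=\iota_if_i$ for some continuous $f_i$, take $f=\varphi$ in step (II); then $\iota_j\rho_{f_j}=\varphi$. Such an $f_i$ exists whenever $\iota_i$ is onto, because bounded linear surjections of Banach spaces have continuous right inverses \cite{bg}. The lifts in \cite[Theorem 2.7]{chi} were obtained by a further conjugation.

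  \item Lemma \ref{le:cont} also gives the companion result \cite[Theorem B]{chi}. That result concerns $1$-Lipschitz maps $\varphi$, possibly required to be affine or absolutely affine, from a compact space to a colimit $E=\varinjlim_iE_i$ of Banach spaces, whose range spans a subspace $F$ of dimension at most a fixed $D$. Condition (N) is inherited as before. For (D), approximate a basis of $F$ to get a linear $T:F\to E_i$ with $\iota_iT$ at distance less than $\varepsilon$ from the inclusion. By (N) on the unit ball of $F$, we have $\|\iota_{ji}T\|<1+\varepsilon$ for some $j$. Then $(1+\varepsilon)^{-1}\iota_{ji}T\varphi$ is a map of the required kind, and its image in $C(K,E)$, where $K$ is the domain, is within $2\varepsilon\|\varphi\|$ of $\varphi$.
  \end{enumerate}
\end{remarks}

\end{document}
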